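# Treatment Effects in Short Panels with Fixed Effects and Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when heterogeneous treatment effects are identified from a fixed number of periods $T$ if selection depends both on an unobserved fixed effect and on covariates, such as lagged outcomes, that respond to past treatment. Treatment follows a logit model with an observed index, the covariates respond to the last $p\ge1$ treatments, and potential outcomes are otherwise unrestricted. We show that some convex average of treatment effects is identified if and only if $p\le2$ and $T\ge2p+1$. For $p\le 2$ and a longer but still fixed panel, explicit weights identify the counterfactual distributions under all treatment histories of a given length, for one common reweighted population. For $p\ge3$ and every $T$, a positive and a negative constant effect can generate the same data. We also discuss estimation of the index.

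## 1 Introduction

Separating the effect of a treatment from the reasons it was taken is hardest when those reasons are partly permanent and partly transitory. Workers who enter training differ in unobserved ability, and they also tend to enter after a fall in earnings (Ashenfelter, 1978). Fixed effects address the first source of selection and conditioning on past outcomes addresses the second, and Imai and Kim (2019) describe the choice between them as a trade-off. This paper studies short panels in which both are present and treatment effects are heterogeneous. Our main contribution is to determine exactly how much feedback is compatible with point identification when treatment follows a fixed effects logit model.

One approach to the problem is to model the outcome. With a constant effect in a linear model, lagged variables are valid instruments (Arellano and Bond, 1991). Chamberlain (2022) showed that identification can fail once the effect is heterogeneous, and Bonhomme (2025) singles out the combination of heterogeneity and feedback as an area in need of further work. Recent papers obtain bounds (Lee, 2026), restrict the outcome process (Marx, Tamer and Tang, 2024), or require feedback to be homogeneous across units (Botosaru and Liu, 2026). Others use completeness conditions (Hu and Shum, 2012; Deaner, 2018) or long pre-treatment histories (Zhang, 2026; Wang and Xu, 2026).

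A second approach is to model the treatment, and it contains the results closest to ours. Arkhangelsky and Imbens (2022) identify convex averages of effects with fixed $T$ by conditioning on a sufficient statistic for the fixed effect. Their assumptions exclude feedback from outcomes to treatment. Blackwell and Yamauchi (2021) allow feedback by putting fixed effects into the inverse probability weights of Robins, Hernán and Brumback (2000). They estimate these effects, and so let $T$ grow in proportion to the number of units. Some restriction on feedback is needed for fixed $T$: without one, even the logit coefficient on a binary predetermined covariate is not point identified (Bonhomme, Dano and Graham, 2023). This leaves open whether a model for the treatment can accommodate feedback in a short panel, and if so how much.

We answer this question in terms of the memory $p$, the number of past treatments to which the covariates respond. Memory one allows selection on the lagged outcome when effects last one period. Memory two also allows effects to carry over into the next period. In these cases three and five periods, respectively, are necessary and sufficient to identify a convex average of effects. Longer panels deliver an exact substitute for inverse probability weighting. With memory three or more, no convex average is identified for any $T$.

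Our weights are signed sums of likelihood ratios in which treatments are rearranged across periods. That such ratios are free of the fixed effect is due to Dano, Honoré and Weidner (2026). They use them to derive moment conditions for dynamic logit coefficients with strictly exogenous covariates, extending Kitazawa (2022) and Honoré and Weidner (2025). Here the covariates are unknown, unit-specific functions of past treatments, and the weights must have a covariance with treatment of known sign. We meet both requirements by polynomial division. The use of polynomials in the exponentiated fixed effect follows Dobronyi, Gu and Kim (2021).

Section 2 sets out the model. Section 3 constructs weights for three and five periods, and Section 4 extends them to treatment histories. Section 5 gives the necessary and sufficient condition for identification. Section 6 discusses estimation, and Section 7 concludes.

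## 2 Treatment assignment model

We observe independent and identically distributed units $i=1,\dots,N$ in periods $t=1,\dots,T$, and we suppress the index $i$. In period $t$ the covariates $X_t$ are realized first, then a treatment $D_t\in\{0,1\}$, and then an outcome $Y_t$. A treatment path $d$ has potential covariates $X_t(d_1,\dots,d_{t-1})$ and integrable potential outcomes $Y_t(d_1,\dots,d_t)$. The data record their values on the realized path.

The *type* $U$ of a unit consists of a scalar fixed effect $A$ and all of its potential covariates and outcomes. Anything that happened before period 1 is absorbed into the type.

**Assumption 1 (Logit assignment).** With $Z_t=X_t'\theta_0$,
$$P(D_t=1\mid D_1,\dots,D_{t-1},U)=\frac{\exp(A+Z_t)}{1+\exp(A+Z_t)} .$$

**Assumption 2 (Memory $p$).** For a given $p\geq 1$, the potential covariates $X_t(d)$ depend on $d$ only through $d_{t-p},\dots,d_{t-1}$.

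The distribution of $U$ is otherwise unrestricted. Potential outcomes may have arbitrary trends, serial correlation and dependence on $A$. The response of outcomes and covariates to treatment may differ across units and periods.

A leading specification is
$$Z_t=\lambda_t+\gamma D_{t-1}+\rho Y_{t-1}+V_t'\delta,$$
where $V_t$ holds other confounders, which may respond to the previous treatment. If the outcome responds to the current treatment and $L$ earlier ones, then $p=L+1$. Assumption 2 concerns only the variables that drive selection. For example, if selection depends on lagged growth and treatment shifts growth for one period, then $p=1$ even though the effect on the level is permanent.

Until Section 6 we take $\theta_0$ as known. We therefore regard $(D_t,Z_t,Y_t)_{t\le T}$ as the data and let the potential indexes $Z_t(d)$ take any real values consistent with Assumption 2.

For $s\in\{0,1\}^{t-1}$ let $\Delta_{t,s}=Y_t(s,1)-Y_t(s,0)$. A *convex average* of treatment effects is a parameter
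$$\beta=\frac{\sum_{t,s}E[\omega_{t,s}\Delta_{t,s}]}{\sum_{t,s}E[\omega_{t,s}]},$$
where the $\omega_{t,s}$ are bounded nonnegative functions of $A$ and the potential indexes, not all identically zero. It is *identified* if it takes the same value under any two type distributions that generate the same data distribution and make the denominator positive.

We use the shorthand
$$a=e^{A},\qquad C_t=e^{Z_t},\qquad c_t(d)=e^{Z_t(d)},\qquad q_t(d)=\frac{a\,c_t(d)}{1+a\,c_t(d)},\qquad |d|=\sum_t d_t .$$
Where convenient, we list only the last $p$ treatments as arguments of $c_t$ and $q_t$. For $D^n=(D_1,\dots,D_n)$, Assumption 1 gives
$$P(D^n=d\mid U)=a^{|d|}\prod_{t=1}^n\frac{c_t(d)^{d_t}}{1+a\,c_t(d)} .\tag{1}$$

## 3 Weights free of fixed effects

### 3.1 Weighting approach

The inverse of (1) cannot serve as a weight because it involves $a$. We look instead for an observable $w$ such that
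$$E[wD_1\mid U]=\omega,\qquad E[w(1-D_1)\mid U]=-\omega,\qquad \omega>0. \tag{2}$$
Since $Y_1(0)$ and $Y_1(1)$ are functions of $U$, condition (2) implies
$$\frac{E[wY_1]}{E[wD_1]}=\frac{E[\omega\{Y_1(1)-Y_1(0)\}]}{E[\omega]} .\tag{3}$$
Thus $w$ is an instrument for $D_1$ whose first stage is positive for every type.

Condition (2) implies $E[w\mid U]=0$, so $w$ is a moment function in the sense of Bonhomme (2012). Two further requirements arise here. The weight may use the indexes only along the realized path, and $\omega$ must be positive whatever the indexes are along the other paths.

### 3.2 Weight construction

Fix a horizon $n\le T$ and formal variables $x_1,\dots,x_n,c_1,\dots,c_n$. Write $x^d=\prod_t x_t^{d_t}$. With each polynomial $F=\sum_{d\in\{0,1\}^n}F_d(c)\,x^d$ we associate the weight
$$w_F=\frac{F_{D^n}(C_1,\dots,C_n)}{\prod_{t\le n}C_t^{D_t}} .$$
In intermediate steps the coefficients of $F$ may depend on $a$. The weight is observable when they do not.

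**Lemma 1.** *For any function $g$ on $\{0,1\}^n$,*
$$E[w_F\,g(D^n)\mid U]=\sum_d g(d)\,\frac{a^{|d|}F_d(c(d))}{\prod_{t\le n}\{1+a\,c_t(d)\}} .\tag{4}$$
*In particular, if $F=x^dc^e$ and $e$ is a rearrangement of $d$, then*
$$E[w_F\mid U]=\prod_{t\le n}q_t(d)^{e_t}\{1-q_t(d)\}^{1-e_t}.\tag{5}$$

**Proof.** Multiply (1) by $g(d)$ and by the value of $w_F$ on the path $d$, and sum over $d$. For (5), use $a^{|d|}=a^{|e|}$. ∎

Equation (5) is the binary case of Lemma 2 in Dano, Honoré and Weidner (2026). It survives feedback because $w_F$ involves only realized indexes.

We call $F$ *balanced* if it is a linear combination, with constant coefficients, of monomials $x^dc^e$ with $d,e\in\{0,1\}^n$ and $|d|=|e|$. By (5), $E[\,|w_F|\mid U]$ is then bounded by a constant. All our final weights come from balanced polynomials, so the expectations in (3) exist.

The next lemma supplies terms that can be added to a polynomial without changing the mean of its weight. Define
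$$P_j(z)=(x_j-z)\prod_{t=j+1}^{\min(j+p,\,n)}(1+zc_t),\qquad j=1,\dots,n .$$

**Lemma 2.** *Let $F=P_j(a)G$, where $G$ involves none of the variables in $P_j$. If $g$ does not depend on $d_j$, then $E[w_F\,g(D^n)\mid U]=0$.*

**Proof.** In (4), pair each path that has $d_j=1$ with the path that differs from it only in period $j$. By Assumption 2, their indexes can differ only in periods $j+1,\dots,j+p$. The denominators for these periods cancel against the product in $P_j(a)$, and these indexes appear nowhere else. The pair therefore contributes a common factor times $a\cdot1+1\cdot(-a)=0$. ∎

### 3.3 Example: weights for $p=1$ and $T=3$

**Proposition 1.** *Let $p=1$ and $T\ge3$. Then*
$$w=D_1-D_2S,\qquad S=C_1^{D_2-D_1}\,C_2^{D_3-D_2}\,C_3^{D_1-D_3},$$
*satisfies (2) with $\omega=q_1\{1-q_3(1)\}$.*

**Proof.** On the path $d=(d_1,1,d_3)$, the statistic $S$ is the weight associated with $x^dc^e$ for $e=(1,d_3,d_1)$. Apply (5) and sum over $d_3$, which removes the period-2 factor. This gives
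$$E[D_1D_2S\mid U]=q_1q_3(1),\qquad E[(1-D_1)D_2S\mid U]=q_1\{1-q_3(1)\}.$$
The claim follows because $E[D_1\mid U]=q_1$. ∎

Up to sign, $w$ is the three-period moment function of Dano, Honoré and Weidner (2026). The proposition shows that it is also a valid instrument under feedback. When the index is constant over time, $S=1$ and $w=D_1-D_2$.

### 3.4 Example: weights for $p=2$ and $T=5$

With two lags we combine several rearrangements. Let
$$L_0=c_4x_1-c_2x_2,\qquad L_1=c_2-c_4+c_2c_4(x_1-x_2),$$
and define the balanced polynomial
$$F=x_3\Big[c_5L_0(1+c_3x_5)+L_1\{c_3x_4+(c_5-c_3)x_5+c_3c_5x_4x_5\}\Big].$$

**Proposition 2.** *Let $p=2$ and $T\ge5$. Then $w=w_F$ satisfies (2) with $\omega=(1-q_1)\,q_4(0,1)\,q_5(1,0)$.*

**Proof.** Take $n=5$. Expanding the products gives
$$c_4P_1(z)-c_2P_2(z)=(1+zc_3)(L_0+zL_1).$$
Multiply by $c_5$ and add $c_3L_1P_4(z)=c_3L_1(x_4-z)(1+zc_5)$. The terms in $z^2$ cancel, and what remains is the square bracket in $F$ evaluated at $x_5=z$. Hence, with $G$ the coefficient of $x_5$ in $F$,
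$$F=x_3c_4c_5\,P_1(a)-x_3c_2c_5\,P_2(a)+x_3c_3L_1\,P_4(a)+G\,P_5(a).$$

Let $g$ be a function of $d_1$ alone. By Lemma 2, the last three terms contribute nothing to $E[w_F\,g(D_1)\mid U]$. The first term is supported on the two paths $(d_1,0,1,0,0)$. By (4), it contributes
$$\{g(1)-g(0)\}\,\frac{1}{1+ac_1}\cdot\frac{a\,c_4(0,1)}{1+a\,c_4(0,1)}\cdot\frac{a\,c_5(1,0)}{1+a\,c_5(1,0)}=\{g(1)-g(0)\}\,\omega .\qquad∎$$

Both propositions apply to any later block of $2p+1$ periods, after conditioning on the preceding treatments.

## 4 Weights for general treatment histories

Inverse probability weighting is useful because it recovers outcomes under every treatment history for the same population. This section obtains that property with fixed $T$. The idea is to write the inverse probability as a polynomial in $a$ and $1/a$, and to remove its powers one at a time using later periods.

Fix a history length $h\geq 1$. The *continuation* of a unit is the treatment sequence it would select in periods $h+3,\dots,T$ if it were left untreated in periods $h+1$ and $h+2$. When $p\le2$, the distribution of the continuation given $U$ does not depend on the first $h$ treatments.

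Call a binary string *rich* if it contains, in this order and without overlap, $h-1$ copies of the word $100$, then $h+1$ copies of $011$, and then one copy of $01$. Gaps between the words are allowed. Define
$$\omega(U)=P(\text{the continuation is rich}\mid U).$$
Weighting by $\omega$ is the analogue of restricting attention to movers, the units whose treatment changes over time.

**Theorem 1.** *Let $p\le2$ and $T\ge7h+4$. Then $\omega>0$, and for every $d\in\{0,1\}^h$ there is an observable weight $W_d$ that vanishes unless $D^h=d$ and satisfies $E[W_d\mid U]=\omega(U)$. Consequently, for every bounded measurable $f$,*
$$\frac{E[W_d\,f(Y_1,\dots,Y_h)]}{E[W_d]}=\frac{E[\omega\, f(Y_1(d),\dots,Y_h(d))]}{E[\omega]} .$$

**Proof.** Memory one implies memory two, so take $p=2$. The shortest rich string has length $6h+2\le T-h-2$, and hence $\omega>0$.

Let $\Gamma$ be the set of rich strings $\gamma=(\gamma_{h+3},\dots,\gamma_n)$, with $n\le T$, that have no rich proper prefix. Let $\kappa_\gamma(U)$ be the probability that the continuation begins with $\gamma$, so that $\omega=\sum_{\gamma\in\Gamma}\kappa_\gamma$. It suffices to find, for each $\gamma$, a balanced polynomial whose weight vanishes unless $D^h=d$ and has conditional mean $\kappa_\gamma$. The sum of these weights is then $W_d$.

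Fix $\gamma$ and a placement of the required words in it. By minimality, the final word $01$ occupies periods $n-1$ and $n$. Use horizon $n$ and set
$$M=x^d\,c_n\prod_{t=h+3}^{n-1}(x_tc_t)^{\gamma_t},\qquad R(z)=z^{1-|d|}\prod_{t=1}^{h+2}(1+zc_t).$$
The polynomial $MR(a)$ is supported on the single path $(d,0,0,\gamma_{h+3},\dots,\gamma_{n-1},0)$. By (4), its weight has conditional mean
$$\frac{ac_n}{1+ac_n}\prod_{t=h+3}^{n-1}\frac{(ac_t)^{\gamma_t}}{1+ac_t}=\kappa_\gamma,$$
where the indexes are evaluated along that path.

The powers of $z$ in $R$ lie between $1-h$ and $h+3$. We remove all nonzero powers in three stages. Throughout, $r_k$ denotes the coefficient of $z^k$ in the current $R$.

1. For $k=1-h,\dots,-1$ in turn, take the next copy of $100$, starting in period $j$, and replace $R$ by $R-r_kz^kP_j(z)/x_j$. Since $P_j(0)=x_j$, this removes the power $k$. It otherwise changes only the powers $k+1,\dots,k+3$, which are at most 2.
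2. For $k=h+3,\dots,3$ in turn, take the next copy of $011$, starting in period $j$, and replace $R$ by $R+r_kz^{k-3}P_j(z)/(c_{j+1}c_{j+2})$. The leading term of $P_j$ is $-c_{j+1}c_{j+2}z^3$, so this removes the power $k$. It otherwise changes only the powers $k-3,\dots,k-1$, which are nonnegative.
3. Replace $R$ by $R+r_2P_{n-1}(z)/c_n$, which removes the power 2. Then replace $R$ by $R+r_1P_n(z)$, which removes the power 1.

The $P_j$ used in different steps share no variable other than $z$, and none involves $c_1,\dots,c_{h+2}$. At each step, $r_k$ is therefore free of the variables of the current $P_j$. Moreover, the variables of $P_j$ that occur in $M$ are exactly those by which we divide: $x_j$ in stage 1, $c_{j+1}$ and $c_{j+2}$ in stage 2, and $c_n$ in stage 3.

It follows that every $x_t$ and $c_t$ has exponent zero or one in $MR$ throughout. It also follows that each step changes $MR(a)$ by a term $P_j(a)G$ to which Lemma 2 applies. The conditional mean thus remains $\kappa_\gamma$.

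The final $MR$ is free of $z$. It involves $x_1,\dots,x_h$ only through the factor $x^d$, so its weight vanishes unless $D^h=d$. Give $z$ and each $x_t$ degree $1$, and each $c_t$ degree $-1$. The initial $MR$ is homogeneous of degree zero and every step preserves this, so the final polynomial is balanced. ∎

The weight $\omega$ does not depend on $d$. Differences across histories are therefore causal contrasts for a single population, including lagged, cumulative and quantile effects.

That population approaches the full one as the panel lengthens. Suppose that all $q_t(d)$ lie in $[\epsilon,1-\epsilon]$. Any block of $6h+2$ periods then spells the shortest rich string with conditional probability at least $\epsilon^{6h+2}$, so
$$1-\omega\le\big(1-\epsilon^{6h+2}\big)^{\lfloor (T-h-2)/(6h+2)\rfloor}.$$
For $0\le f\le1$, the unweighted counterfactual mean lies between $E[W_df]$ and $E[W_df]+1-E[W_d]$. The length of this interval is $1-E[\omega]$, which declines geometrically in $T$. We have not tried to minimize the constants.

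## 5 Identification

The proof of Theorem 1 suggests why two lags are special. Division by polynomials $P_j$ of degree $p+1$ leaves a remainder of degree $p$. The last two periods supply divisors of degrees two and one, which finish the job when $p\le2$. The cubic $P_{n-2}$ cannot be used in the same way, because it shares the variable $c_n$ with $P_{n-1}$. The next theorem shows that no other method overcomes this obstacle.

Let $\mathcal Z\subset\mathbb R$ be a finite set with at least two elements, and let $\mathcal A\subset\mathbb R$ be a finite set with more than $T|\mathcal Z|$ elements. Let $\pi_0$ be the distribution under which $A$ is uniform on $\mathcal A$ and the potential indexes are independent and uniform on $\mathcal Z$, independently of $A$. There is one potential index for each period and each value of the preceding $p$ treatments.

**Theorem 2.** *Suppose that $p\ge3$ or $T\le2p$. There exist $\epsilon>0$ and two type distributions with the following properties.*

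1. *Both generate the same distribution of the data.*
2. *Under both, the fixed effect and the potential indexes have distribution $\pi_0$.*
3. *Under the first, $Y_t(d)=\eta_t+\epsilon d_t$ for all units and periods. Under the second, $Y_t(d)=\eta_t-\epsilon d_t$.*

The proof is in Appendix A. Together with Section 3, the theorem gives our main characterization.

**Theorem 3.** *Under Assumptions 1 and 2, some convex average of treatment effects is identified if and only if $p\le2$ and $T\ge2p+1$.*

**Proof.** Sufficiency follows from (3) and Propositions 1 and 2. For necessity, take any convex average and a point at which one of its weights is positive. Choose $\mathcal A$ and $\mathcal Z$ so that this point is in the support of $\pi_0$. The denominator is then positive under both distributions in Theorem 2, and the average equals $\epsilon$ under one and $-\epsilon$ under the other. ∎

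Theorem 2 applies to all estimators, linear or not, and it holds although $\theta_0$ is known and effects are constant. The failure also persists if the two distributions are mixed, in the same proportion, with any common third population. The theorem concerns exact identification, however. It does not say that the identified set is wide when $T$ is large.

The theorem uses the freedom to choose the potential indexes. This freedom is available, for instance, when $X_t$ contains up to $p$ lags of the outcome and the treatment together with one real-valued confounder whose coefficient is nonzero. One can solve $X_t'\theta_0=Z_t$ for that confounder and hold any others fixed. The covariates then have memory $p$, and they are the same function of $(D,Z,Y)$ under both distributions. We make no negative claim for specifications in which the index is a function of lagged outcomes alone.

## 6 Estimation

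Let $w$ be the weight in Proposition 1 or 2, and let $\beta$ be the parameter in (3). If $\theta_0$ is known, a natural estimator is
$$\hat\beta=\frac{\sum_i w_iY_{i1}}{\sum_i w_iD_{i1}} .$$
With bounded indexes and square-integrable outcomes, the central limit theorem shows that $\sqrt N(\hat\beta-\beta)$ is asymptotically normal with variance $E[w^2(Y_1-\beta D_1)^2]/E[\omega]^2$. The same argument applies to Theorem 1.

If $\theta_0\in\mathbb R^K$ is unknown, the weights also provide moment conditions for it. Assume that the covariates are bounded, and let $w(\theta)$ be the weight computed from the indexes $X_t'\theta$. Since $X_1$ is part of the type, for any disjoint sets $B_0,\dots,B_K$ the value $\theta_0$ solves
$$E[\,1\{X_1\in B_k\}\,w(\theta)]=0,\qquad k=0,\dots,K.\tag{6}$$

We show that this solution is generically unique. Let $\pi$ be a type distribution and put $g_\theta(U)=E[w(\theta)\mid U]$. Let $E_1,E_2,\dots$ enumerate a countable algebra that generates the Borel sets of the type space and contains the events $\{X_1\in B_k\}$. Fix any $\varepsilon>0$. For $\lambda\in[0,1]^{\mathbb N}$, let $\pi_\lambda$ have density proportional to $1+\varepsilon\sum_m2^{-m}\lambda_m1_{E_m}$ with respect to $\pi$.

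**Proposition 3.** *Suppose that $\pi(X_1\in B_k,\ g_\theta\ne0)>0$ for every $k$ and every $\theta\ne\theta_0$. Then for almost every $\lambda$, with respect to the product uniform measure, $\theta_0$ is the only solution of (6) under $\pi_\lambda$.*

Appendix B proves this and gives two sets of primitive conditions for the hypothesis. Suppose that (6) has a unique solution in the interior of a compact parameter space and that its Jacobian has full column rank there. Stacking (6) with $E[w(\theta)(Y_1-\beta D_1)]=0$ then gives a $\sqrt N$-asymptotically normal GMM estimator by the standard argument (Newey and McFadden, 1994).

## 7 Conclusion

This paper has shown that a short panel can accommodate fixed effects, feedback and unrestricted effect heterogeneity at once, provided that treatment follows a logit model and the covariates respond to at most two past treatments. Three periods are needed for one lag and five for two. With three lags, no panel length identifies a convex average of effects.

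Several questions remain. Our weights take both signs and can be noisy, and we have not studied how to combine them efficiently. Our global identification result for an unknown index is only generic. Finally, the counterexample in Theorem 2 lets the indexes in different periods range over the same set. Restrictions that keep these ranges apart may restore identification at longer lags.

## Appendix A Proof of Theorem 2

The proof has three parts. Lemma 3 is an algebraic statement about polynomials. Lemma 4 uses it to show that any dependence of the outcomes on treatment can be imitated by a signed measure over types. We then turn this signed measure into a probability distribution. Perturbing an interior mixing distribution in this way follows Chamberlain (2010) and Bonhomme, Dano and Graham (2023). Throughout, $p\ge3$ or $T\le2p$.

### A.1 Auxiliary results

A polynomial is *multi-affine* if it has degree at most one in each variable. For $j<T$, define
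$$Q_j^T(z)=(x_j-z)\prod_{t=j+1}^{\min(j+p,\,T)}(u_t-z),$$
and let
$$\mathcal V_T=\{(x,u)\in\mathbb R^{2T}:Q^T_j(x_T)=0\text{ for all }j<T\}.$$
Call a polynomial *flat* if it vanishes whenever all the $u_t$ are equal.

**Lemma 3.** *Every multi-affine polynomial $\Psi(x,u)$ that vanishes on $\mathcal V_T$ is flat.*

**Proof.** We use induction on $T$, noting that the condition on $(p,T)$ is inherited by $T-1$. For $T=1$ we have $\mathcal V_1=\mathbb R^2$, so $\Psi=0$.

Let $T\ge2$. Setting $x_T=u_T=z$ in $\Psi$ gives
$$W(z)=W_0+W_1z+W_2z^2,$$
whose coefficients are multi-affine in $(x_t,u_t)_{t<T}$. Let $J=\{1,\dots,T-p-1\}$, which may be empty. For $j\in J$, the polynomial $Q_j:=Q_j^T=Q_j^{T-1}$ has degree $p+1$ in $z$ and involves neither $u_T$ nor $x_{T-1}$. Every other $Q_j^T$ contains the factor $u_T-z$. Hence
$$W(z)=0\quad\text{whenever}\quad Q_j(z)=0\ \text{ for all }j\in J.\tag{7}$$

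*Step 1: $W$ is flat.* Expand $W$ in the variables $x_t-z$ and $u_t-z$, with coefficients that are polynomials in $z$. In these variables, each $Q_j$ is a monomial. Take a monomial of $W$ that is divisible by no $Q_j$ with $j\in J$, and set all the new variables outside it to zero. Then all these $Q_j$ vanish, so by (7) the restriction of $W$ is identically zero. The coefficient of that monomial is therefore zero. It follows that $W=\sum_{j\in J}Q_jG_j$ for some polynomials $G_j$.

If $p\ge3$, set every $u_t$ equal to $u$. Then $W$ is divisible by $(u-z)^p$ and has degree at most two in $z$, so it vanishes. If $p\le2$ and $T\le2p$, then either $J$ is empty, or $p=2$ and $J=\{1\}$. In the second case $W$ is a multiple of the cubic $Q_1$. In both cases $W=0$.

*Step 2: reduction to $T-1$.* Write
$$\Psi=W_0+W_1x_T+W_2x_Tu_T+(u_T-x_T)\Xi,\tag{8}$$
where $\Xi$ is multi-affine in $(x_t,u_t)_{t<T}$. A point of $\mathcal V_{T-1}$, extended by $x_T=x_{T-1}$ and any $u_T$, lies in $\mathcal V_T$. Taking the coefficient of $u_T$ in (8) shows that $\Xi+x_{T-1}W_2$ vanishes on $\mathcal V_{T-1}$.

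Let $W^+(z)$ be the coefficient of $x_{T-1}$ in $W(z)$. It is flat by Step 1. It also satisfies (7), because the $Q_j$ with $j\in J$ do not involve $x_{T-1}$. Hence $W^+(x_{T-1})$ vanishes on $\mathcal V_{T-1}$, and so does
$$\Psi'=\Xi+x_{T-1}W_2-W^+(x_{T-1}).$$
The terms in $x_{T-1}^2$ cancel, so $\Psi'$ is multi-affine. By induction it is flat. Since $W_0,W_1,W_2$ and $W^+$ are flat, so is $\Xi$. By (8), $\Psi$ is flat. ∎

For the next lemma let $\mathcal C=\exp(\mathcal Z)$, and let $s_t(d)$ denote the last $\min(p,t-1)$ treatments before period $t$. A point $v$ in the support of $\pi_0$ consists of $a\in\exp(\mathcal A)$ and an array $(c_{t,s})$ with entries in $\mathcal C$. Given $v$, the distribution of $(D,C)$ on $\{0,1\}^T\times\mathcal C^T$ is
$$\rho_v(d,c)=\prod_{t=1}^T1\{c_t=c_{t,s_t(d)}\}\,\frac{(ac_t)^{d_t}}{1+ac_t}.$$
Put $\rho_0=\sum_v\pi_0(v)\rho_v$.

**Lemma 4.** *For each $d^*\in\{0,1\}^T$ there are real numbers $\nu_{d^*}(v)$ such that*
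$$\sum_v\nu_{d^*}(v)\,\rho_v(d,c)=1\{d=d^*\}\,\rho_0(d,c)\quad\text{for all }(d,c).$$

**Proof.** The vectors involved are finite-dimensional. It therefore suffices to show that any $w(d,c)$ orthogonal to every $\rho_v$ is orthogonal to the right-hand side. Fix such a $w$. For functions $H_1,\dots,H_T$ on $\mathcal C$, define the multilinear form
$$\Phi_d(H_1,\dots,H_T)=\sum_{c\in\mathcal C^T}w(d,c)\prod_tH_t(c_t)\,c_t^{d_t}.$$
The function $\rho_0$ is an average over $a$ of terms $a^{|d|}\prod_tH(c_t)c_t^{d_t}$, with $H(c)=1/\{|\mathcal C|(1+ac)\}$. So it is enough to prove that $\Phi_d(H,\dots,H)=0$ for every $d$ and every positive $H$.

*Step 1: signed averages of arrays.* Fix an array $(c_{t,s})$. Multiplying $\sum_{d,c} w\rho_v$ by $\prod_{c\in\mathcal C}(1+ac)^T$ gives a polynomial in $a$ of degree at most $T|\mathcal C|$. It has more roots than its degree, so $\sum_{d,c} w\rho_v=0$ for every $a>0$.

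Call a real function $H'$ on $\mathcal C$ *normalized* if $\sum_cH'(c)(1+ac)=1$. Given normalized functions $H_{t,s}$, average the last identity over arrays with the signed weights $\prod_{t,s}H_{t,s}(c_{t,s})(1+ac_{t,s})$. Entries that are not on the path $d$ sum out to one, and we obtain
$$\sum_da^{|d|}\,\Phi_d\big(H_{1,s_1(d)},\dots,H_{T,s_T(d)}\big)=0.\tag{9}$$

*Step 2: a multi-affine polynomial.* Fix a positive $H$, and let $m_0=\sum_cH(c)$, $m_1=\sum_cH(c)c$ and $u^*=-m_0/m_1$. Since $|\mathcal C|\ge2$, there is a function $H^\circ$ with $\sum_cH^\circ(c)=1$ and $\sum_cH^\circ(c)c=0$. It is normalized for every $a$. Put
$$K_u=-H/m_1+(u-u^*)H^\circ,\qquad\text{so that}\qquad\sum_cK_u(c)(1+ac)=u-a .$$
Define the multi-affine polynomial
$$\Psi(x,u)=\sum_dx^d\,\Phi_d(K_{u_1},\dots,K_{u_T}).$$

*Step 3: $\Psi$ vanishes on $\mathcal V_T$.* Take $(x,u)\in\mathcal V_T$ with $x_T>0$. Set $a=x_T$ and $B=\{t:u_t=a\}$. By the definition of $\mathcal V_T$, each $j$ with $x_j\ne a$ has some $t(j)\in B$ with $j<t(j)\le j+p$. For $t\in B$ let
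$$g_t=\prod_{j:\,t(j)=t}(x_j/a)^{d_j},$$
which depends on $d$ only through $s_t(d)$. Then $a^{|d|}\prod_{t\in B}g_t=x^d$.

In (9), choose
$$H_{t,s}=\frac{K_{u_t}}{u_t-a}\quad(t\notin B),\qquad\qquad H_{t,s}=H^\circ+\xi_t\,g_t(s)K_a\quad(t\in B).$$
These functions are normalized for all real $\xi_t$. The coefficient of $\prod_{t\in B}\xi_t$ in (9) is $\Psi(x,u)/\prod_{t\notin B}(u_t-a)$, so $\Psi(x,u)=0$.

Finally, $\mathcal V_T$ is a finite union of linear subspaces, and each contains a nonempty relatively open set on which $x_T>0$. Hence $\Psi$ vanishes on all of $\mathcal V_T$.

By Lemma 3, $\Psi(x,u^*,\dots,u^*)=0$ for all $x$. Since $K_{u^*}=-H/m_1$, this says that $\Phi_d(H,\dots,H)=0$ for every $d$. ∎

### A.2 Proof details

Let $f$ be the density of $T$ independent standard logistic variables. Under the first distribution, $(v,\eta)$ has density $\pi_0(v)f(\eta)$ and $Y_t(d)=\eta_t+\epsilon d_t$. The data then have density $\rho_0(d,c)f(y-\epsilon d)$.

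Under the second distribution, let $Y_t(d)=\eta_t-\epsilon d_t$, and let $(v,\eta)$ have density
$$\pi_0(v)f(\eta)+\sum_{d^*}\nu_{d^*}(v)\,\{f(\eta-2\epsilon d^*)-f(\eta)\}.\tag{10}$$
The logarithm of the logistic density has derivative bounded by one in absolute value, so
$$|f(\eta-2\epsilon d^*)/f(\eta)-1|\le e^{2\epsilon T}-1 .$$
There are finitely many $v$, each with $\pi_0(v)>0$. Hence (10) is positive for small $\epsilon$. Its integral over $\eta$ is $\pi_0(v)$, so it is a probability density with the required marginal.

Multiply (10) by $\rho_v(d,c)$ and sum over $v$. By Lemma 4, $(D,C,\eta)$ has density $\rho_0(d,c)f(\eta-2\epsilon d)$. Since $\eta=Y+\epsilon D$, the data again have density $\rho_0(d,c)f(y-\epsilon d)$. ∎

## Appendix B Proof of Proposition 3

### B.1 Proof details

Fix $\theta^*\ne\theta_0$. By hypothesis, for each $k$ some set $E_{m_k}\subseteq\{X_1\in B_k\}$ in the algebra has $\int_{E_{m_k}}g_{\theta^*}\,d\pi\ne0$. Because the covariates are bounded, such integrals are continuously differentiable in $\theta$. They therefore remain nonzero on a closed ball around $\theta^*$.

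Hold fixed all coordinates of $\lambda$ except $\lambda_{m_0},\dots,\lambda_{m_K}$. The $k$th equation in (6) involves only $\lambda_{m_k}$ among these, and on the ball it determines $\lambda_{m_k}$ as a continuously differentiable function of $\theta$. The values of these $K+1$ coordinates for which (6) has a solution in the ball thus lie in the image of a subset of $\mathbb R^K$ under a continuously differentiable map. That image has measure zero. Fubini's theorem and a countable cover of $\mathbb R^K\setminus\{\theta_0\}$ by such balls complete the proof. ∎

### B.2 Primitive conditions

Suppose that each event $\{X_1\in B_k\}$ has positive probability. Either of the following conditions then implies the hypothesis of Proposition 3.

*Continuous covariates, $p\le2$.* Suppose that $(A,X_1)$ has a Lebesgue density conditional on the potential covariates of later periods. For either weight, $g_\theta$ is a positive multiple of $G_0+G_1\exp\{-X_1'(\theta-\theta_0)\}$. Here $G_0$ and $G_1$ collect the paths with $d_1=0$ and $d_1=1$, and they do not depend on $X_1$.

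The function $G_1$ is rational in $a$. It is not identically zero, because its term of lowest order comes from the single path $(1,0,0)$ when $p=1$, and from $(1,0,1,0,0)$ when $p=2$. So $G_1\ne0$ almost surely. The equation $g_\theta=0$ then confines $X_1$ to a hyperplane, which has probability zero.

*General covariates, $p=1$.* Write $r_t(s)=\exp\{X_t(s)'(\theta-\theta_0)\}$. The calculation in Proposition 1 gives
$$\begin{aligned}\frac{g_\theta}{q_1}={}&q_3(1)\{1-q_2(1)\}\Big[1-\frac{r_3(1)}{r_2(1)}\Big]+\{1-q_3(1)\}\,q_2(0)\Big[1-\frac{r_1}{r_3(1)}\Big]\\&+\{1-q_3(1)\}\{1-q_2(0)\}\Big[1-\frac{r_1}{r_2(0)}\Big].\end{aligned}$$
If $Z_2(1)\ne Z_2(0)$, the three multipliers of the square brackets are linearly independent rational functions of $a$. It therefore suffices that:

- $Z_2(1)\ne Z_2(0)$ almost surely;
- $A$ has no atoms given the potential covariates;
- on each event $\{X_1\in B_k\}$, no $\delta\ne0$ makes $X_1'\delta=X_2(0)'\delta=X_2(1)'\delta=X_3(1)'\delta$ almost surely.

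These conditions allow time dummies and the lagged treatment among the covariates.
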